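# A short proof of the rationality theorem for ratios of critical $L$-values attached to $G_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** HosseiniJafari proved a rationality and reciprocity theorem for the ratios of critical $L$-values that occur in constant terms of Eisenstein series on $G_2$ over a totally imaginary field. We give a short proof that treats both maximal parabolic subgroups at once. One application of Stokes' theorem replaces the analysis of the Borel–Serre boundary and the Manin–Drinfeld principle for $G_2$. The local arguments need neither irreducibility theorems nor temperedness at finite places. The assumption that the cusp form is non-monomial is removed.

## 1. The theorem

Let $F$ be a totally imaginary number field of degree $2d$, with adeles $\mathbb A$ and discriminant $\delta_F$. Order the set $\Sigma$ of its complex embeddings place by place, so that conjugate embeddings are adjacent.

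Let $\sigma$ be a cuspidal representation of $\mathrm{GL}_2(\mathbb A)$ that is cohomological of weight $\mu=(\mu_\eta)_{\eta\in\Sigma}$, where $\mu_\eta=(a_\eta,b_\eta)\in\mathbb Z^2$ and $a_\eta\ge b_\eta$. The integer $\mathbf w=a_\eta+b_{\bar\eta}$ is independent of $\eta$. For $\gamma\in\mathrm{Aut}(\mathbb C)$ there is a cohomological cuspidal representation ${}^\gamma\sigma$ with finite part $\sigma_f\otimes_{\mathbb C,\gamma}\mathbb C$ and weight $(\mu_{\gamma^{-1}\eta})_\eta$ [Ha, Cl].

We consider two lists of representations $r_j$ of $\mathrm{GL}_2(\mathbb C)$.

| Case | $r_1;\ r_2;\ \dots$ | Their five weights | $k_0$ |
|---|---|---|---|
| I | $\mathrm{Ad}^3=\mathrm{Sym}^3\otimes\det^{-1};\ \det$ | $(2,-1),(1,0),(0,1),(-1,2);\ (1,1)$ | $5/2$ |
| II | $\mathrm{St};\ \det;\ \mathrm{St}\otimes\det$ | $(1,0),(0,1);\ (1,1);\ (2,1),(1,2)$ | $3/2$ |

All $L$-functions are completed. Their local factors are defined by the local Langlands correspondence, and agree with the Langlands–Shahidi factors [KS]. A point $s$ is *critical* if $L_\infty(s,\sigma,r_j)$ and $L_\infty(1-s,\tilde\sigma,r_j)$ are finite. Fix $m\in\frac12+\mathbb Z$ and assume:

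**(C)** For every $j$, both $jm$ and $jm+1$ are critical for $L(s,\sigma,r_j)$.

Put $x_\eta=(a_\eta-m+\frac12,\ b_\eta-m-\frac12)\in\mathbb Z^2$. Let $l_\eta$ be the number of the five weights that have negative scalar product with $x_\eta$. Define
$$\varepsilon(\gamma)=\prod_{\eta<\eta',\ \gamma\eta>\gamma\eta'}(-1)^{l_\eta l_{\eta'}},$$
and define $\varepsilon'(\gamma)$ in the same way with $5-l_\eta$ in place of $l_\eta$.

**Theorem.** *Assume (C). In either case the products $\mathcal L_i(\sigma)=\prod_jL(jm+i,\sigma,r_j)$, for $i=0,1$, are finite, and the following hold.*

1. *$\mathcal L_1(\sigma)=0$ if and only if $L(m+1,\sigma,r_1)=0$. If this happens, then $m+1-\mathbf w/2=1/2$, and $\mathcal L_1({}^\gamma\sigma)=0$ for all $\gamma\in\mathrm{Aut}(\mathbb C)$.*
2. *If $\mathcal L_1(\sigma)\ne0$, then $Q(\sigma)=|\delta_F|^{5/2}\mathcal L_0(\sigma)/\mathcal L_1(\sigma)$ satisfies*
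$$\gamma(Q(\sigma))=\varepsilon(\gamma)\,\varepsilon'(\gamma)\,Q({}^\gamma\sigma)\qquad(\gamma\in\mathrm{Aut}(\mathbb C)).$$
3. *In that case $Q(\sigma)$ lies in every number field that contains all the $\eta(F)$ and the field of rationality of $\sigma_f$.*

This contains both main theorems of [HJ1], with $\sigma={}^\iota\sigma$, ${}^\gamma\sigma={}^{\gamma\circ\iota}\sigma$, and the field $\iota(E)$ in (3). The hypothesis there is that $jm$ and $j(m+1)$ are critical. This implies (C), because critical points form an interval.

The signs $\varepsilon,\varepsilon'$ are the signs $\epsilon(\gamma,{}^\iota w),\epsilon(\gamma,{}^\iota w')$ that [HJ1] takes from [R1], written out explicitly. They arise when $\gamma$ permutes the factors of a wedge product of Kostant vectors of degrees $l_\eta$, respectively $5-l_\eta$. If $F$ is a CM field, both equal the sign of the permutation of the infinite places, so their product is $1$.

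### Previous work

The idea of reading such ratios off the slope of Eisenstein cohomology is due to Harder [Ha] and Harder–Raghuram [HR], and we follow it. Raghuram [R1] carried it out for $\mathrm{GL}_n\times\mathrm{GL}_{n'}$ over totally imaginary fields, and HosseiniJafari [HJ1] did so for $G_2$. One can also treat the factors separately by combining [R1] with the symmetric cube lift [KS]. That route runs the same machinery on $\mathrm{GL}_5$ and needs the lift in addition.

Two local steps have since been treated uniformly. Raghuram–Zou [RZ] and HosseiniJafari [HJ2] prove root-theoretic versions of the "combinatorial lemma". Our Lemma 1 is the easy direction of their result. Raghuram–Zou also prove archimedean rationality for all complex groups, using Speh–Vogan irreducibility and comparing rational generators at each rank-one step. Finite places are treated in [R2] under a temperedness hypothesis.

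### What is new

The new content is the proof, which simplifies each of the three main steps.

- **The global step (§3).** The earlier proofs split off a summand of the cohomology of the whole Borel–Serre boundary and then count dimensions. For $G_2$, the splitting in [HJ1] uses auxiliary $L$-functions of degrees $7$ and $14$. We apply Stokes' theorem to one truncated Eisenstein series.
- **The infinite places (§4).** The relevant cochains form the dual of an extreme weight line in a representation defined over $\mathbb Q$. Rationality is then automatic, and one elementary integral remains.
- **The ramified places (§5).** One test vector suffices. We use no local coefficients and no holomorphy theorem for normalized intertwining operators.

No result of [HJ1, HJ2, R1, R2, RZ] is used, nor is the symmetric cube lift or any theorem on special values. The classical background we use is stated in §2 or at the point of use.

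## 2. Set-up and background

### 2.1. The group

Let $G$ be the split group $G_2$ over $\mathbb Z$, with a pinning and Chevalley involution $\vartheta$. Let $P=MU$ be the standard maximal parabolic subgroup whose Levi factor contains the long simple root (Case I) or the short one (Case II). Let $\Phi$ be the set of roots in $U$.

Identify $M$ with $\mathrm{GL}_2$ so that the coroots $\alpha^\vee$, for $\alpha\in\Phi$, are the five vectors in the table. The vector $\alpha^\vee$ belongs to $r_j$ for $j=j(\alpha)=\langle\det,\alpha^\vee\rangle$. We have $\delta_P=|\det|^{2k_0}$ and $\rho=(k_0+\frac12,k_0-\frac12)$.

Let $w_M$ be the reflection of $M$. The Weyl element $w_0=-w_M$ has length five. Let $n\in G(\mathbb Z)$ be its representative given by a product of five standard representatives of simple reflections. Then $\theta(y)=n^{-1}yn$ is an automorphism of $M$ that preserves its Borel subgroup.

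For $v\mid\infty$ put $K_v=\{g:\bar g=\vartheta(g)\}$, a maximal compact subgroup containing $n$. Put $K=\prod_{v\mid\infty} K_v$, $K_M=K\cap M(F_\infty)$ and $\mathbf K=K\cdot G(\hat{\mathcal O})$. Define $h(uyk)=|\det y|$ for $u\in U(\mathbb A)$, $y\in M(\mathbb A)$ and $k\in\mathbf K$.

Replacing $\sigma$ by its integral twist $\sigma\otimes|\det|^{m+k_0}$, we may and do assume that $m=-k_0$. This does not change $x_\eta$, which now equals $\mu_\eta+\rho$. Write
$$\Pi=\sigma\otimes\delta_P^{-1/2}=\Pi^u\otimes|\det|^e,\qquad R(s)=\prod_j\frac{L(js,\Pi,r_j)}{L(js+1,\Pi,r_j)}.$$
Here $\Pi^u$ is unitary and $e=m-\mathbf w/2\in\frac12\mathbb Z$. Let $R_v(s)$ be the local factors of $R(s)$. Our task is to study $Q(\sigma)=|\delta_F|^{5/2}R(0)$.

The integer $\mathbf w$ is the mean of the numbers $a_\eta+b_\eta$, so it is the same for ${}^\gamma\sigma$. Also, $\mathbf w$ and $\mu_\eta$ determine $\mu_{\bar\eta}$. Hence:

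**(P)** The multiset of unordered pairs $\{\mu_\eta,\mu_{\bar\eta}\}$, one for each infinite place, is the same for $\sigma$ and ${}^\gamma\sigma$.

In particular, $e$ and condition (C) are invariant under $\mathrm{Aut}(\mathbb C)$.

### 2.2. The weights

For an infinite place $v=\{\eta,\bar\eta\}$, identify $F_v$ with $\mathbb C$ through $\eta$. Then $\Pi_v$ is the normalized principal series of the character
$$\chi(t)=t^{\xi}\,\bar t^{\,\zeta},\qquad \xi=-x_\eta,\quad\zeta=-w_Mx_{\bar\eta}$$
of the diagonal torus [Ha, Cl]. Write $\xi_\alpha=\langle\xi,\alpha^\vee\rangle$ and $\zeta_\alpha=\langle\zeta,\alpha^\vee\rangle$. These are integers. With $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$, we have
$$L(s,\Pi_v,r_j)=\prod_{j(\alpha)=j}\Gamma_{\mathbb C}\big(s+\max(\xi_\alpha,\zeta_\alpha)\big),\qquad R_v(s)=\prod_{\alpha\in\Phi}\frac{2\pi}{j(\alpha)s+\max(\xi_\alpha,\zeta_\alpha)}.\tag{1}$$

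**Lemma 1.** *(a) The weights $\xi$ and $-\zeta$ lie in the same open Weyl chamber of $G$.*

*(b) We have $x_\eta=w_\eta(\lambda_\eta+\rho)$ for a dominant weight $\lambda_\eta$ and a Kostant representative $w_\eta$ of length $l_\eta$. Moreover $l_\eta+l_{\bar\eta}=5$.*

*(c) The central character of $\Pi_v$ is non-trivial on the unit circle.*

*Proof.* By (1), an integer $s$ is critical for $L(s,\Pi,r_j)$ exactly when
$$1-\max(\xi_\alpha,\zeta_\alpha)\le s\le-\min(\xi_\alpha,\zeta_\alpha)$$
for all $v\mid\infty$ and all $\alpha$ with $j(\alpha)=j$. So (C) says that $\xi_\alpha\zeta_\alpha<0$ for all $\alpha\in\Phi$. The same inequality holds for the root of $M$, because $x_\eta$ and $x_{\bar\eta}$ are strictly $M$-dominant. This proves (a).

Thus $x_\eta$ is regular, integral and $M$-dominant, which gives the first part of (b). The weights $x_\eta$ and $w_Mx_{\bar\eta}$ have opposite signs on every coroot, and $w_M$ permutes $\Phi$. Hence $l_\eta+l_{\bar\eta}=5$. For (c), note that $\xi-\zeta$ is non-zero on the central coroot $(1,1)$. ∎

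For a cusp form $\phi\in\sigma$ put $(J\phi)(y)=\delta_P(y)\phi(\theta y)$. Then
$$\sigma':=J\sigma\cong\tilde\sigma\otimes\delta_P .$$
We mark objects attached to $\sigma'$ with a prime. Thus $\Pi'=\tilde\Pi$, $e'=-e$, $x'_\eta=w_0x_\eta$, $\lambda'_\eta=\lambda_\eta$ and $l'_\eta=5-l_\eta$. The representation $\sigma'$ satisfies (C), and $\sigma'\not\cong\sigma$ by Lemma 1(c). We use $J$ to realize $\sigma'_v$ on the space of $\sigma_v$, with the action $\delta_P\cdot(\sigma_v\circ\theta)$.

### 2.3. Analytic background

**(F1) $L$-functions.** Each $L(s,\Pi^u,r_j)$ is meromorphic, and is finite and non-zero outside the strip $0<\operatorname{Re}s<1$. There is a functional equation
$$L(s,\Pi,r_j)=\mathrm{const}\cdot C_j^{-s}L(1-s,\tilde\Pi,r_j),$$
where $C_j$ is $|\delta_F|^{\dim r_j}$ times the norm of the conductor. Hence
$$R(s)R'(-s)=C:=\prod_jC_j\in\mathbb Z_{>0}.\tag{2}$$

For the Hecke and standard $L$-functions this is classical, with poles excluded by Lemma 1(c). For $\mathrm{Ad}^3$ it follows from Rankin–Selberg theory [Co, Sh] and the identity
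$$L(s,\Pi^u,\mathrm{Ad}^3)=L(s,\Pi^u\times\mathrm{Ad}\,\Pi^u)/L(s,\Pi^u),$$
where $\mathrm{Ad}\,\Pi^u$ is the Gelbart–Jacquet lift [GJ]. The numerator has no pole even when $\sigma$ is monomial. Indeed, a $\mathrm{GL}_2$-constituent of $\mathrm{Ad}\,\Pi^u$ is self-dual, so by Lemma 1(c) it is not of the form $\tilde\Pi^u\otimes|\det|^{it}$.

Since $k_0\in\frac12+\mathbb Z$, the parameter of $\Pi_v$ at a finite place depends $\mathrm{Aut}(\mathbb C)$-equivariantly on $\sigma_v$ [BH, §35]. So replacing $\sigma$ by ${}^\gamma\sigma$ leaves $C$ unchanged. It also applies $\gamma$ to the coefficients of $R_v$, viewed as a rational function of $q_v^{-s}$.

**(F2) Eisenstein series** [MW, II.1.7, IV.1.11, IV.3.12]. Let $I(\sigma)$ be the unnormalized induction of $\sigma$ from $P(\mathbb A)$ to $G(\mathbb A)$. Its elements are $\sigma$-valued functions. Evaluation at $1\in M(\mathbb A)$ turns them into scalar functions on $U(\mathbb A)M(F)\backslash G(\mathbb A)$.

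For $f\in I(\sigma)$, the Eisenstein series $\mathrm{Eis}(fh^s)$ has constant term
$$fh^s+(T(s)f)\,h^{-s},\qquad T(s)f\in I(\sigma'),$$
along $P$. Its constant terms along the other proper standard parabolic subgroups vanish.

The series and $T(s)$ are holomorphic on the line $\operatorname{Re}s+e=0$, where $T(s)$ is unitary. They are also holomorphic to the right of this line, unless $\tilde\Pi^u\cong\Pi^u\otimes|\det|^{it}$ for some $t$. Lemma 1(c) excludes that. So both are holomorphic at $s=0$ when $e\ge0$.

Use the measure $2\,dx\,dy$ on $\mathbb C$, and give each $\mathcal O_v$ volume $1$. Then $U(F)\backslash U(\mathbb A)$ has volume $|\delta_F|^{5/2}$. So for $f=\otimes f_v$ and $\operatorname{Re}s\gg0$ we have, on $\mathbf K$,
$$T(s)f=|\delta_F|^{-5/2}\,J\bigotimes_vA_v(s)f_v,\qquad A_v(s)f_v(g)=\int_{U(F_v)}(f_vh^s)(n^{-1}ug)\,du.\tag{3}$$

At a finite place, $A_v(s)f_v$ is a rational function of $q_v^{-s}$ [W, IV.1.1]. If $f_v$ is spherical, it equals $R_v(s)f_v$ on $G(\mathcal O_v)$, by the Gindikin–Karpelevich formula [L].

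### 2.4. Cohomological background

Put
$$X=G(F)\backslash G(\mathbb A)/K,\qquad X_P=P(F)\backslash G(\mathbb A)/K,\qquad Y=M(F)\backslash M(\mathbb A)/K_M.$$
We always divide by a sufficiently small neat level, and cohomology means the direct limit over levels. There is a covering map $\mathrm{pr}:X_P\to X$. Also $Y=Y^1\times\mathbb R_{>0}$, where $Y^1$ is defined by $|\det|=1$.

Fix a $\mathbb Q$-model of each irreducible representation of $G$ and of $M$. Let $V=\bigotimes_\eta V_{\lambda_\eta}$ and $W=\bigotimes_\eta W_{\mu_\eta}$ be the resulting complex coefficient systems for $G$ and $M$. An automorphism $\gamma$ gives semilinear maps $V\to{}^\gamma V$ and $W\to{}^\gamma W$ that move the factor $\eta$ to $\gamma\eta$. It therefore acts on Betti cohomology, compatibly with pull-backs and Hecke operators.

As usual [BW], we regard $V$-valued forms as elements of $\mathrm{Hom}_K(\Lambda^*(\mathfrak g/\mathfrak k),C^\infty\otimes V)$. The functions on $G(\mathbb A)$ that occur are the *coefficients* of the form. The same convention applies to $M$.

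**(F3) Growth conditions** [B]. Every class on $X$ is represented by a closed form of moderate growth. On $Y^1$, a closed rapidly decreasing form defines a compactly supported class. Its Poincaré pairing with a closed form of moderate growth is the integral of the wedge product.

**(F4) The Eichler–Shimura–Harder isomorphism** [Ha]. For any algebraic coefficient system, let a subscript $\sigma$ denote the generalized eigenspace of the unramified Hecke operators belonging to $\sigma$. Then $H_c^*(Y^1)_\sigma\cong H^*(Y)_\sigma$, and this space consists of the classes of closed forms with coefficients in $\sigma$. Among irreducible coefficient systems, it is non-zero only for $W$.

For $v\mid\infty$, the space $C^1(\mathfrak m_v,K_{M,v};\sigma_v\otimes W_v)$ is a line, spanned by a cocycle $\varphi_v$. With $\varphi=\bigwedge_v\varphi_v$, the map $z\mapsto[\varphi\otimes z]$ identifies $\sigma_f$ with $H^d(Y,W)_\sigma$.

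**(F5) The theorems of van Est and Kostant** [Ko; Sch, §§1–2; HR, Ch. 4]. Taking the constant term along $P$ does not change the class of a closed form on $X_P$. By Frobenius reciprocity, the forms with $U(\mathbb A)$-invariant coefficients make up the complex $\operatorname{Ind}\Omega^*(Y,C^*(\mathfrak u,V))$. Here $\operatorname{Ind}$ is unnormalized induction from $P(\mathbb A_f)$ to $G(\mathbb A_f)$.

As a complex of $M$-modules, $C^*(\mathfrak u,V)$ is the direct sum of its cohomology and a contractible complex. For each Kostant representative $w$, the module of highest weight $w(\lambda+\rho)-\rho$ occurs exactly once in $C^*(\mathfrak u,V)$, in degree equal to the length of $w$. These modules make up the cohomology. The resulting isomorphism
$$H^*(X_P,V)=\operatorname{Ind}H^*(Y,H^*(\mathfrak u,V))$$
commutes with $\mathrm{Aut}(\mathbb C)$.

Let $\mathcal H_\sigma=\operatorname{Ind}H^*(Y,H^*(\mathfrak u,V))_\sigma$. It is a direct summand of $H^*(X_P,V)$, and the projection onto it commutes with $\mathrm{Aut}(\mathbb C)$. Closed forms with coefficients in $I(\sigma)$ have their classes in $\mathcal H_\sigma$.

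## 3. The global step

Let $\tau$ be a smooth function of $h$ that equals $0$ for $h\le t$ and $1$ for $h\ge2t$, where $t$ is large. Let $\omega$ be a closed $V$-valued form on $X_P$ whose coefficients are $U(\mathbb A)$-invariant and of moderate growth. Let $\psi$ be a closed $V^*$-valued form of degree $\dim X-1-\deg\omega$, with coefficients in $I(\sigma)$ or $I(\sigma')$. Put
$$\langle\omega,\psi\rangle=\int_{X_P}d\tau\wedge\omega\wedge\psi.$$
The integral converges because cusp forms decrease rapidly.

**Lemma 2.** *The $\mathcal H_{\sigma'}$-component of $[\omega]$ is zero if and only if $\langle\omega,\psi\rangle=0$ for all such $\psi$ with coefficients in $I(\sigma)$. The same holds with $\sigma$ and $\sigma'$ exchanged.*

*Proof.* Integrate over $U(F)\backslash U(\mathbb A)$. At level $K_f$ this gives a finite sum of integrals over copies of $Y$, indexed by $P(\mathbb A_f)\backslash G(\mathbb A_f)/K_f$. The form $\psi$ can be chosen independently on each copy. The integrands are formed with the pairing
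$$C^*(\mathfrak u,V)\otimes C^*(\mathfrak u,V^*)\to\Lambda^{\rm top}\mathfrak u^*,$$
which is perfect on cohomology.

The components of $\omega$ and $\psi$ in the contractible summands are exact, and the contracting homotopy supplies primitives with the same growth. So these components contribute nothing. On closed forms, $\int_Yd\tau\wedge(\cdot)$ is integration over $Y^1$. By (F3), what remains is the Poincaré pairing on $Y^1$.

Because of the factor $\Lambda^{\rm top}\mathfrak u^*$, this pairing transforms under $M(\mathbb A_f)$ by $\delta_P$. It therefore pairs the $\sigma$-eigenspace of $H_c^*$ perfectly with the $\tilde\sigma\otimes\delta_P$-eigenspace of $H^*$, and trivially with all the others. Now apply (F4). ∎

The next proposition is a cohomological form of the Maass–Selberg relation.

**Proposition 3.** *Suppose $e\ge0$. If the pull-back to $X_P$ of a class in $H^*(X,V)$ has zero component in $\mathcal H_\sigma$, then it has zero component in $\mathcal H_{\sigma'}$.*

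*Proof.* Represent the class by a closed form $\omega$ of moderate growth, with constant term $\omega_P$. Let $\psi$ be as in Lemma 2, with coefficients in $I(\sigma)$. By (F2), $\mathcal E=\mathrm{Eis}(\psi)$ is a closed form on $X$. Its only non-zero proper constant term is $\mathcal E_P=\psi+T(0)\psi$. Put
$$\beta=\mathcal E-\mathrm{pr}_*(\tau\,\mathcal E_P),$$
where $\mathrm{pr}_*$ is summation over $P(F)\backslash G(F)$. The sum is locally finite, so $\beta$ is smooth and
$$d\beta=-\mathrm{pr}_*(d\tau\wedge\mathcal E_P).$$

Arthur's truncation of $\mathcal E$ is $\mathcal E-\mathrm{pr}_*(1_{h>t}\,\mathcal E_P)$, and it is rapidly decreasing [A, Lemma 1.4]. Its difference from $\beta$ is the push-forward of a rapidly decreasing form supported in $t\le h\le2t$. The same is true of $d\beta$. Unfolding shows that $\omega\wedge\beta$ and $\omega\wedge d\beta$ are integrable.

Stokes' theorem holds on a complete manifold for an integrable form with integrable differential [G]. So $\int_X\omega\wedge d\beta=0$. Unfolding this integral gives
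$$\langle\omega_P,\psi\rangle+\langle\omega_P,T(0)\psi\rangle=0.$$
The second term vanishes by Lemma 2 and the hypothesis. Hence the first vanishes for every $\psi$, and Lemma 2 finishes the proof. ∎

## 4. The infinite places

We make two choices over $\mathbb Q$, once and for all for each weight $\mu_\eta$.

First choose the Kostant projection $\kappa_\eta:C^{l_\eta}(\mathfrak u_\eta,V_{\lambda_\eta})\to W_{\mu_\eta}$, which exists by Lemma 1(b). Put $\kappa=\bigotimes_\eta\kappa_\eta$, taken in the order of $\Sigma$. Since $l_\eta l_{\bar\eta}=l_\eta(5-l_\eta)$ is even, the factor $\kappa_v=\kappa_\eta\otimes\kappa_{\bar\eta}$ does not depend on the order of $\eta$ and $\bar\eta$.

Second, choose an isomorphism $W_{\mu_\eta}\circ\theta\cong W_{\mu'_\eta}\otimes\det^{2k_0}$. These isomorphisms extend $J$ to cochains, and hence to an isomorphism
$$J:H^*(Y,W)_\sigma\to H^*(Y,W')_{\sigma'}.$$
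In Betti terms, $J$ is pull-back by $\theta$, followed by the chosen isomorphisms and by multiplication by the locally constant $\mathbb Q$-valued function $\delta_P(y_f)$. So $J$ commutes with $\mathrm{Aut}(\mathbb C)$.

Fix $v=\{\eta,\bar\eta\}$. Evaluation at $1$ followed by $\kappa_v$ defines a map
$$\mathrm{res}:C^{*+5}(\mathfrak g_v,K_v;I(\sigma_v)\otimes V_v)\to C^*(\mathfrak m_v,K_{M,v};\sigma_v\otimes W_v).$$
As in (F5), it is a split surjection of complexes. Let $\psi_v$ be a cocycle of degree $6$ with $\mathrm{res}\,\psi_v=\varphi_v$.

**Proposition 4.** *There is a cochain $\psi'_v$ for $I(\sigma'_v)$, independent of $s$, such that*
$$A_v(s)\psi_v=R_v(s)\,\psi'_v\ \text{ on }K_v,\qquad \mathrm{res}\,\psi'_v=c_v\,J\varphi_v .$$
*The constant $c_v$ lies in $\mathbb Q^\times$ and depends only on the unordered pair $\{\mu_\eta,\mu_{\bar\eta}\}$.*

*Proof.* **Step 1: the cochains of degree six form a line.** The complexification of $\mathfrak g_v$ is $\operatorname{Lie}G\times\operatorname{Lie}G$, and that of $\mathfrak k_v$ is the graph of $\vartheta$. Both are defined over $\mathbb Q$. Thus the $K_v$-module
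$$D=\Lambda^6(\mathfrak g_v/\mathfrak k_v)_{\mathbb C}\otimes V_v^*\ \cong\ \Lambda^6(\operatorname{Lie}G)\otimes V_{\lambda_\eta}^*\otimes(V^*_{\lambda_{\bar\eta}}\circ\vartheta)$$
comes from a representation of $G$ over $\mathbb Q$.

By induction in stages, $I(\sigma_v)$ is the normalized principal series of $G(\mathbb C)$ attached to $\chi$. A cochain of degree six is a $K_v$-map $\psi:D\to I(\sigma_v)$. Such maps are given by $\psi(x)(k)=\ell(kx)$, where $\ell$ is a linear form on $D$ that vanishes on all weight spaces except that of weight $\xi-\zeta$.

Order the weights by the chamber $\mathcal C$ of Lemma 1(a), and let $\rho_{\mathcal C}$ be the half-sum of its six positive roots. The highest weights of the three factors of $D$ are
$$2\rho_{\mathcal C},\qquad \xi-\rho_{\mathcal C},\qquad-\zeta-\rho_{\mathcal C},$$
each with multiplicity one. Hence $\xi-\zeta$ is the highest weight of $D$ and has multiplicity one. So the cochains of degree six form a line, and $\mathrm{res}$ is bijective in this degree. The same holds for $\sigma'$.

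**Step 2: the integral.** This is the classical computation on a minimal $K$-type; compare [D]. Let $\ell$ be the linear form of $\psi_v$, and let $\psi'_v$ be the cochain with linear form $\ell\circ n^{-1}$. For $\operatorname{Re}s\gg0$, factor $A_v(s)$ into five rank-one integrals along the reduced expression for $n$.

Consider the first one, attached to a simple root $\alpha$ with representative $n_\alpha$. Write the inducing character on $\alpha^\vee$ as $z^p\bar z^q$. By multiplicity one, this integral replaces $\ell$ by a multiple of $\ell\circ n_\alpha^{-1}$.

Let $x_0$ be the weight vector with $\ell(x_0)=1$. Evaluating at $n_\alpha x_0$ shows that the multiple is the integral of the section attached to $x_0$ over the lower unipotent subgroup of the root $\mathrm{SL}_2$. With $t=(1+|z|^2)^{-1/2}$, we have
$$\begin{pmatrix}1&0\\z&1\end{pmatrix}=\begin{pmatrix}t&*\\0&t^{-1}\end{pmatrix}k_z,\qquad k_z=\begin{pmatrix}t&-t\bar z\\tz&t\end{pmatrix}.$$
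Since its weight is extreme, $x_0$ is a highest or lowest weight vector for this $\mathrm{SL}_2$, of weight $p-q$. So $\ell(k_zx_0)=t^{|p-q|}$, and the multiple is
$$\int_{\mathbb C}t^{\,p+q+2+|p-q|}\;2\,dx\,dy=\frac{4\pi}{p+q+|p-q|}.$$

The reflected weight is again extreme, so the same computation applies at each of the five steps. The pairs $(p,q)$ that occur are $(\xi_\alpha+j(\alpha)s,\ \zeta_\alpha+j(\alpha)s)$ for $\alpha\in\Phi$. By (1), the product of the five multiples is $R_v(s)$.

**Step 3: rationality.** By Step 1, $\mathrm{res}\,\psi'_v=c_vJ\varphi_v$ for some $c_v\ne0$, and $c_v$ is unchanged if $\varphi_v$ is rescaled.

In the principal series model of $\sigma_v$, a degree-one cochain for $M$ is likewise given by a linear form, now on $(\mathfrak m_v/\mathfrak k_{M,v})_{\mathbb C}\otimes W_v^*$. Call a cochain *rational* if its linear form is defined over $\mathbb Q$. On linear forms, the maps $\mathrm{res}$, $J$ and $\ell\mapsto\ell\circ n^{-1}$ are transposes of maps defined over $\mathbb Q$.

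Weight spaces are defined over $\mathbb Q$, so we may rescale to make $\psi_v$ rational. Then $\mathrm{res}\,\psi'_v$ and $J\varphi_v$ are both rational, and $c_v\in\mathbb Q^\times$.

Finally, the two equations that define $c_v$ involve only the two local weights and the choices attached to them. They do not involve an ordering of $\eta$ and $\bar\eta$. ∎

By (P), the number $c=\prod_{v\mid\infty}c_v\in\mathbb Q^\times$ is the same for $\sigma$ and for ${}^\gamma\sigma$.

## 5. The finite places

Let $f=\bigotimes_{v<\infty}f_v\in\operatorname{Ind}\sigma_f$, with $f_v$ spherical wherever $\sigma_v$ is unramified. For a rational prime $p$ put
$$N_p(s)=\bigotimes_{v\mid p}R_v(s)^{-1}A_v(s)f_v,$$
viewed as a function on $\prod_{v\mid p}G(\mathcal O_v)$. It is a rational function of $p^{-s}$ with values in a finite-dimensional space. It is independent of $s$ if $\sigma$ is unramified above $p$. Put
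$$z_f(s)=\bigotimes_pN_p(s)(1)\in\sigma_f.$$

By (F4), $\gamma$ gives a semilinear isomorphism $\sigma_f\to{}^\gamma\sigma_f$. We use it to transport the factorization of $\sigma_f$ into local components, and we write $\gamma f$ for the result of applying it to the values of $f$.

**Proposition 5.** *If $e\ge0$, one can choose $f$ so that $z_f(0)$ is finite and non-zero, and $z_{\gamma f}(0)=\gamma(z_f(0))$ for every $\gamma\in\mathrm{Aut}(\mathbb C)$.*

*Proof.* The level sets of $u\mapsto h(n^{-1}u)$ on $U(F_v)$ are compact and open. So $A_v(s)f_v(1)$ is a power series in $q_v^{-s}$ whose coefficients are finite $\mathbb Q$-linear combinations of values of $f_v$. Together with (F1), this shows that replacing $f$ by $\gamma f$ applies $\gamma$ to the coefficients of the rational function $N_p(s)(1)$. It therefore suffices to make every $N_p(s)(1)$ finite and non-zero at $p^{-s}=1$.

**The case $e>0$.** Here $e\ge\frac12$. At a ramified place $v$, take $f_v$ supported on $P(F_v)n^{-1}U(\mathcal O_v)$ and equal to a fixed vector $x\ne0$ on $n^{-1}U(\mathcal O_v)$. Then $A_v(s)f_v(1)=x$.

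It remains to see that $R_v(0)$ is finite and non-zero. This follows if each $L(s,\Pi^u_v,r_j)$ is finite for $s\ge\frac12$, which is clear when $\Pi^u_v$ is tempered. Otherwise $\Pi^u_v$ is a complementary series $\nu|\cdot|^t\times\nu|\cdot|^{-t}$, with $0<t<\frac12$ and with $\nu$ unitary and ramified. Its $\mathrm{Ad}^3$-parameter is the sum of the ramified characters $\nu|\cdot|^{\pm t}$ and $\nu|\cdot|^{\pm3t}$, so that factor is $1$. The other $r_j$ involve only the exponents $0$ and $\pm t$, so their factors are finite for $s\ge\frac12$.

**The case $e=0$.** Start with any $f\ne0$ as above. For imaginary $s$ we have $R'(-s)=\overline{R(s)}$, so $|R(s)|$ is constant by (2). Apply the unitary operator $T(s)$ to $f_\infty\otimes f$, where $f_\infty$ is a product of non-zero coefficients of the $\psi_v$. By (3) and Proposition 4,
$$\prod_p\|N_p(s)\|=\text{a positive constant}$$
for imaginary $s$ away from the poles. The product runs over the finitely many primes below ramified places.

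The numbers $\log p$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, the points $(p^{-s})_p$ are dense in the product of the unit circles. The identity therefore holds with the $p^{-s}$ as independent variables on these circles. So each $\|N_p(s)\|$ is itself a positive constant.

Thus $N_p(s)$ has neither a pole nor a zero at $s=0$. After translating $f$ by an element of $G(\hat{\mathcal O})$, each $N_p(0)(1)$ is non-zero. ∎

## 6. Proof of the theorem

**Suppose first that $e\ge0$.** The module $W$ occurs in $H^*(\mathfrak u,V)$ in degree $\sum_\eta l_\eta=5d$, and so does $W'$. By (F4) and (F5), the maps $\kappa$ and $\kappa'$ give identifications
$$\mathcal H^{6d}_\sigma=\operatorname{Ind}H^d(Y,W)_\sigma=\operatorname{Ind}\sigma_f,\qquad \mathcal H^{6d}_{\sigma'}=\operatorname{Ind}H^d(Y,W')_{\sigma'}.\tag{4}$$
Let $\mathcal G(\sigma)$ be the image of $H^{6d}(X,V)$ in the direct sum of these two spaces.

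Put $\psi=\pm\bigwedge_v\psi_v$, with the sign chosen so that $\mathrm{res}\,\psi=\varphi$. This sign depends only on $d$, so the same sign serves for $\sigma'$. For $f\in\operatorname{Ind}\sigma_f$, the closed form $\mathrm{Eis}(\psi\otimes f)$ gives the element
$$\big(f,\ [T(0)(\psi\otimes f)]\big)\in\mathcal G(\sigma).$$
By Proposition 3, $\mathcal G(\sigma)$ is therefore the graph of the map $\mathcal T_\sigma:f\mapsto[T(0)(\psi\otimes f)]$.

Take $f$ as in Proposition 5. Formula (3) and Proposition 4 give
$$(\mathcal T_\sigma f)(1)=c\,|\delta_F|^{-5/2}R(0)\;Jz_f(0).\tag{5}$$
Here $R(0)$ is finite, because $T(s)$ is holomorphic at $0$ and $z_f(0)\ne0$.

Now let $\gamma\in\mathrm{Aut}(\mathbb C)$. It carries $\mathcal G(\sigma)$ to $\mathcal G({}^\gamma\sigma)$. On $C^*(\mathfrak u,V)=\bigotimes_\eta C^*(\mathfrak u_\eta,V_{\lambda_\eta})$ it permutes the graded factors. Putting them back in order gives
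$$\kappa\circ\gamma=\varepsilon(\gamma)\,\gamma\circ\kappa,\qquad \kappa'\circ\gamma=\varepsilon'(\gamma)\,\gamma\circ\kappa'.$$
Thus, for the action of $\gamma$ on the right-hand sides of (4),
$$\gamma(\mathcal T_\sigma f)=\varepsilon(\gamma)\varepsilon'(\gamma)\,\mathcal T_{{}^\gamma\sigma}(\gamma f).$$

Evaluate at $1$ and use (5) on both sides. The rational number $c$ is the same on both sides. So is the non-zero vector $\gamma(Jz_f(0))=Jz_{\gamma f}(0)$. Cancelling them and multiplying by the integer $|\delta_F|^5$, we obtain
$$\gamma\big(|\delta_F|^{5/2}R_\sigma(0)\big)=\varepsilon(\gamma)\varepsilon'(\gamma)\,|\delta_F|^{5/2}R_{{}^\gamma\sigma}(0)\qquad(e\ge0).\tag{6}$$

**Now let $e$ be arbitrary.** The factors of $\mathcal L_i(\sigma)$ are $L(je+i,\Pi^u,r_j)$, and their arguments lie in $\frac12\mathbb Z$. By (F1) they are all finite and non-zero, with the one possible exception of $L(\frac12,\Pi^u,r_1)$. That value occurs only in $\mathcal L_0$ when $e=\frac12$, and in $\mathcal L_1$ when $e=-\frac12$.

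If $e=\frac12$, this value is finite because $R(0)$ is. If $e=-\frac12$, the functional equation makes it a non-zero multiple of $R'(0)$. In that case it is finite, and (6) applied to $\sigma'$ shows that its vanishing is invariant under $\mathrm{Aut}(\mathbb C)$. This proves the finiteness assertion and part (1).

For $e\ge0$, part (2) is (6). For $e<0$ and $\mathcal L_1(\sigma)\ne0$, equation (2) gives
$$Q(\sigma)\,Q(\sigma')=|\delta_F|^5C.$$
The right side is a positive integer that is the same for all conjugates of $\sigma$. We have ${}^\gamma(\sigma')=({}^\gamma\sigma)'$, and passing from $\sigma$ to $\sigma'$ exchanges $\varepsilon$ and $\varepsilon'$. So part (2) for $\sigma$ follows from (6) for $\sigma'$.

Finally, suppose $\gamma$ fixes a field as in part (3). Then ${}^\gamma\sigma=\sigma$ and $\gamma$ acts trivially on $\Sigma$, so part (2) gives $\gamma(Q(\sigma))=Q(\sigma)$. Hence $Q(\sigma)$ lies in that field. ∎
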